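\documentclass[12pt,leqno,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lema}[teo]{Lemma}
\theoremstyle{definition}
\newtheorem{stp}[teo]{}
\numberwithin{equation}{teo}

\newcommand{\Oc}{\mathcal O}
\newcommand{\Xc}{\mathcal X}
\newcommand{\Cc}{\mathcal C}
\newcommand{\Ic}{\mathcal I}
\newcommand{\Jc}{\mathcal J}
\newcommand{\Pc}{\mathcal P}
\newcommand{\Mb}{\overline M}
\newcommand{\ox}{\otimes}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Proj}{Proj}

\begin{document}

\title{Abel maps and stable symmetric products of singular curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $d\geq1$ we extend the $d$th symmetric product to a flat projective
family $N^d$ over the stack of reduced curves of genus $g$ with planar
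singularities and ample dualizing sheaf. If $d\geq g-2$, the Abel map extends to
a morphism from $N^d$ to the compactified Jacobian. If $2\leq d\leq g-3$ and
$(g,d)\neq(5,2)$, no flat proper extension of the symmetric product carries an
Abel map. For $d\leq g-1$ we show that $N^d$ is a minimal model, and use it to
determine the limits of symmetric products in the moduli space of stable
varieties. For $2\leq d\leq g-3$, the component of this moduli space containing
the symmetric products has normalization $\Mb_g$. For $d=g-2$, it is the image of
a map from $\Mb_g$ that contracts exactly the moduli of separating lines.
\end{abstract}

\maketitle

\section{Introduction}

We work over $\mathbb C$. Let $X$ be a connected projective curve of genus
$g\geq2$. When $X$ is smooth, its effective divisors of degree $d$ form the
symmetric product $X^{(d)}$, and the Abel map
$$
X^{(d)}\longrightarrow\Pic^dX,\qquad D\mapsto[\Oc_X(D)],
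$$
has the complete linear systems as fibers. Our subject is what becomes of this
variety and of this map when $X$ degenerates.

For integral curves the answer was given by Altman and Kleiman \cite{AK}: one
uses the Hilbert scheme and the compactified Jacobian. For reducible curves the
Hilbert scheme usually admits no Abel map, because its points give unstable
sheaves. In degree 1, Caporaso and Esteves \cite{CE} constructed an Abel map for
stable curves. Caporaso, Coelho and Esteves \cite{CCE} did so for every
\emph{G-stable} curve, that is, every reduced Gorenstein curve with ample
dualizing sheaf, and showed that the map contracts exactly the \emph{separating
lines}, the smooth rational components meeting the rest of the curve only at
separating nodes. They left open the construction in families and in higher
degree, and suggested that the source of the map would have to be modified.

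Later work in higher degree concerns nodal curves. It resolves the Abel map
along a chosen one-parameter smoothing \cite{CEP}, \cite{AAP}, or after blowing
up the moduli space of pointed curves \cite{Ho}, \cite{MW}, \cite{AP}. We look
instead for a flat limit of the symmetric products that depends on the singular
curve alone, and we allow arbitrary planar singularities.

To each G-stable curve $X$ with planar singularities and each $d\geq1$ we attach
a projective scheme $N^d(X)$ (cf.~\ref{three}). It parameterizes torsion-free,
rank-1 sheaves with a section, and the section may vanish on some components of
$X$. Theorem~\ref{flat} says that $N^d(X)$ is a reduced local complete
intersection of dimension $d$, and that it varies flatly in every family of such
curves. If $X$ is integral, it is the Hilbert scheme.

For $d\geq g-2$ we obtain an Abel map from $N^d(X)$ to Seshadri's compactified
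Jacobian $U_X(d)$, which involves no choices and is defined in families
(Theorem~\ref{abel}). The bound is sharp. By Theorem~\ref{noabel}, if
$2\leq d\leq g-3$ and $(g,d)\neq(5,2)$, then the Abel map extends to \emph{no}
flat proper model of the symmetric product, even over the stable curves.

The source of the Abel map nevertheless has a canonical limit in these degrees.
For $d\leq g-2$ the variety $X^{(d)}$ has ample canonical class. So its
degenerations have unique limits in the Koll\'ar--Shepherd-Barron--Alexeev moduli
space of stable varieties \cite{K2}, and we identify these limits. For
$d\leq g-1$ the dualizing sheaf of $N^d(X)$ is semiample, and the canonical
models
$$
S^d(X):=\Proj\bigoplus_{m\geq0}H^0\big(N^d(X),\omega^{\ox 2m}\big)
$$
again vary flatly (Theorem~\ref{canon}). If $X$ is a stable curve, $S^d(X)$ is a
Gorenstein stable variety (Theorem~\ref{slc}).

We thus get morphisms $\sigma_d$ from $\Mb_g$ to moduli spaces of stable
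varieties, and Theorem~\ref{torelli} determines the curves they contract. If
$2\leq d\leq g-3$ there are none, and \emph{$\Mb_g$ is the normalization of the
component containing the symmetric products}. If $d=g-2$, a family is contracted
if and only if its only moving components are separating lines, which are the
components collapsed by the Abel map of \cite{CCE}.

Two cases have been studied before. For $d=g-1$ the stable limits are the theta
divisors of Alexeev \cite{Al}, whose Torelli map was analyzed in \cite{CV}. For
$d=2$, van Opstall \cite{vO} ran the minimal model program on the Hilbert scheme
and constructed $\sigma_2$. It is asserted in \cite{vO} that $\sigma_2$ is an
isomorphism onto its image for all $g\geq3$. By Theorem~\ref{torelli} this fails
for $g=4$; the argument there recovers the curve from a minimal model, rather than
from the canonical model.

Several of our tools are borrowed. Pairs with a stability parameter come from
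the work of Bradlow, Thaddeus \cite{Th} and Le Potier \cite{LP}. Toda \cite{To}
showed, for curves on Calabi--Yau threefolds, that varying the parameter behaves
like a minimal model program. We use theta functions in the manner of Faltings
and Esteves \cite{E99}. The special role of the degrees $g-2$, $g-1$ and $g$ for
effective line bundles on nodal curves was observed by Christ \cite{Ch}.

Some questions remain. We prove nothing about nonplanar singularities, we do not
settle the case $(g,d)=(5,2)$ of Theorem~\ref{noabel} for Seshadri's scheme, and
we do not decide whether the finite maps $\sigma_d$ are injective on the boundary.

The paper is organized as follows. Section 2 introduces the spaces of pairs, and
Section 3 proves their flatness. Section 4 treats Abel maps. In Section 5 we
construct the canonical models, and in Section 6 we study the maps $\sigma_d$.

\section{Stable pairs}

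Schemes are locally of finite type over $\mathbb C$. A \emph{curve} is a reduced
projective scheme of pure dimension 1. It is \emph{planar} if its tangent spaces
have dimension at most 2.

\emph{Throughout, $X$ is a connected planar G-stable curve of arithmetic genus
$g$, and $\Xc\to T$ is a flat projective family of such curves. We fix $d\geq1$
and put $\alpha:=g-1-d$.}

\begin{stp}\label{prelim}(\emph{Preliminaries})
A \emph{subcurve} $Y\subseteq X$ is a union of components. We write $Y'$ for the
union of the other components, $\delta_Y$ for the length of $Y\cap Y'$, and
$w_Y:=\deg(\omega_X|_Y)/(2g-2)$. If $Y$ is \emph{proper}, meaning
$Y\neq\emptyset,X$, then $0<w_Y<1$.

By a \emph{sheaf} on a curve we mean a torsion-free sheaf of rank 1 on every
component. Its degree is $\chi(I)-\chi(\Oc)$, so a sheaf $I$ of degree $d$ on $X$
has $\chi(I)=-\alpha$. Let $I_Y$ be the restriction of $I$ to $Y$ modulo torsion,
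and $I^Y$ the largest subsheaf supported on $Y$. There is an exact sequence
$$
0\longrightarrow I^Y\longrightarrow I\longrightarrow I_{Y'}\longrightarrow0.
$$
If $Y\wedge Z$ is the union of the components common to $Y$ and $Z$, then
$I^Y\cap I^Z=I^{Y\wedge Z}$, while $I^Y+I^Z$ has finite colength in
$I^{Y\cup Z}$. Hence
\begin{equation}\label{super}
\chi(I^Y)+\chi(I^Z)\leq\chi(I^{Y\cup Z})+\chi(I^{Y\wedge Z}).
\end{equation}

The sheaf $I$ is \emph{semistable} if $\chi(I^Y)\leq w_Y\chi(I)$ for all proper
$Y$, and \emph{stable} if these inequalities are strict. This is the canonical
notion used in \cite{CCE}. Semistable sheaves of degree $d$ have a projective
coarse moduli scheme $U_X(d)$, with a relative version $U_{\Xc/T}(d)$; see
\cite{Si}.

We call $\Xc\to T$ \emph{versal} if $T$ is smooth and irreducible and the family
is versal at every point. Planar curves are unobstructed and smoothable. So the
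general fiber of a versal family is smooth, and every family is, \'etale locally
on its base, a pullback of a versal one.
\end{stp}

\begin{stp}\label{pairs}(\emph{Pairs})
A \emph{pair} $(I,s)$ consists of a sheaf and a nonzero section. We say that $s$
\emph{vanishes on} a subcurve $Z$ if its image in $I_Z$ is zero. The
\emph{support} of $s$ is the union of the components on which it does not vanish.

Let $\Jc^d\to T$ be the algebraic stack of sheaves of degree $d$ on the fibers of
$\Xc\to T$, and $\Pc^d\to T$ that of pairs. Locally on $\Jc^d$, the cohomology of
the universal sheaf $\Ic$ is computed by a complex of vector bundles
$E^0\to E^1$. Then $\Pc^d$ is the zero locus of the induced section of $E^1$ on
the total space of $E^0$, with the zero section removed. Write $\mathcal D$ for
the determinant of cohomology, $\det H^0\ox(\det H^1)^{-1}$, and put
$$
\Lambda:=\mathcal D(\Ic)^{-1}\ox\mathcal D(\Oc_\Xc).
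$$

Since the fibers are Gorenstein, $D\mapsto(\Ic_D^*,1)$ identifies
$H^d:=\Hilb^d(\Xc/T)$ with the open substack of $\Pc^d$ where $s$ vanishes on no
component; see \cite{AK} and \cite[App.~B]{PT}.
\end{stp}

\begin{stp}\label{moduli}(\emph{Moduli of stable pairs})
Let $\tau>0$ be rational. Put $\epsilon_Y:=1$ if $s\in H^0(I^Y)$, and
$\epsilon_Y:=0$ otherwise. A pair of degree $d$ is \emph{$\tau$-stable} if
\begin{equation}\label{stab}
\chi(I^Y)+\tau\epsilon_Y<w_Y(\tau-\alpha)\quad\text{for every proper subcurve $Y$.}
\end{equation}
We call $\tau$ \emph{general} if the two sides of \eqref{stab} are never equal,
for any $X$ and any pair.

We use the following existence theorem \cite{LP}, \cite{He}, \cite{Li}. On
$\mathbb P^n$, consider pure one-dimensional sheaves with a fixed Hilbert
polynomial and a nonzero section, and give a subsheaf $F$ the slope
$(\chi(F)+\tau\epsilon)/\operatorname{mult}(F)$, where $\epsilon\in\{0,1\}$
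records whether $F$ contains the section. Then semistability is an open
condition, semistable pairs have a projective coarse moduli scheme, and this
scheme is a fine moduli space if all semistable pairs are stable.

Locally on $T$, embed $\Xc$ in $\mathbb P^n\times T$ by a power of
$\omega_{\Xc/T}$. Being an $\Oc_\Xc$-module is a closed condition, and having
rank 1 on each component is then an open and closed one. Slope stability becomes
\eqref{stab}. So, for general $\tau$, the $\tau$-stable pairs form an open
substack of $\Pc^d$ which is a scheme
$$
\pi\colon N^d_\tau\longrightarrow T,
$$
projective locally on $T$. It commutes with base change, and we write
$N^d_\tau(X)$ for its fiber at $X$. If $X$ is integral, this fiber is
$\Hilb^dX$.

If $s$ vanishes on $Z\neq\emptyset$, then \eqref{stab} for $Y=Z'$ reads
$\chi(I_Z)>w_Z(\tau-\alpha)$. As Euler characteristics are integers, a
$\tau$-stable pair satisfies
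\begin{align}
&\chi(I_Z)\geq0\text{ whenever $s$ vanishes on $Z$,}
&&\text{if }\tau\geq\alpha-1;\label{conda}\\
&\chi(I^Y)\leq0\text{ for every subcurve $Y$,}
&&\text{if }\tau\leq\alpha+1\text{ and }\alpha\geq0.\label{condb}
\end{align}
\end{stp}

\begin{stp}\label{three}(\emph{Three values of the parameter})
The following values of $\tau$ are general, and \eqref{stab} takes the stated
form. Here $Y$ runs over the proper subcurves, and $Z$ over the proper subcurves
on which $s$ vanishes.
\begin{enumerate}
\item $\tau=\alpha+\frac12$, for $\alpha\geq0$: \ $\chi(I^Y)\leq0$ and
$\chi(I_Z)\geq1$.
\item $\tau=\alpha-\frac12$, for $\alpha\geq1$: \ $\chi(I^Y)\leq-1$ and
$\chi(I_Z)\geq0$.
\item $\tau=1/(2g)$: \ $I$ is semistable and $\chi(I_Z)>w_Z\chi(I)$.
\end{enumerate}
We define $N^d:=N^d_\tau$, taking the second value if $d\leq g-2$ and the third
if $d\geq g-1$. In both cases $\tau\geq\alpha-1$. The first value will be used in
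Section 6.
\end{stp}

\section{Flatness}

The first lemma is well known; see \cite{AIK} and \cite{Sh}.

\begin{lema}\label{hilb}
Let $Y$ be a planar curve, possibly disconnected.
\begin{enumerate}
\item $\Hilb^nY$ has pure dimension $n$, and the divisors on the smooth locus are
dense in it. The stack $\Jc_Y$ of sheaves on $Y$ has pure dimension
$-\chi(\Oc_Y)$, and the line bundles are dense in it.
\item $H^n\to T$ and $\Jc^d\to T$ are flat local complete intersection morphisms.
If the family is versal, $H^n$ is smooth over $\mathbb C$.
\end{enumerate}
\end{lema}

\begin{proof}
The statements on Hilbert schemes are formally local on the curve. For a plane
curve $f=0$, the Hilbert scheme is the zero scheme of a section of a bundle of
rank $n$ on the smooth $2n$-fold $\Hilb^n\mathbb A^2$. The subschemes of length
$m$ supported at a given point of the plane form a family of dimension $m-1$. So
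those subschemes of length $n$ that meet the singular locus form a family of
dimension less than $n$. This gives the dimension and the density, and shows that
the section is regular, also in families. Now deform $f$ by adding all
polynomials of sufficiently large degree. The deformation is versal, and the
section is a submersion in the new parameters. As the base of a versal family is
smooth over the product of the deformation spaces of the singularities, $H^n$ is
smooth.

After twisting by an ample enough line bundle, any given sheaf has no $H^1$ and
has a section vanishing on no component. Near the corresponding point, the map
from the Hilbert scheme of $n$ points to the stack of sheaves is smooth of
relative dimension $n+\chi(\Oc)$. The statements on sheaves follow.
\end{proof}

For nodal curves, the next lemma is due to Beauville \cite{Be}.

\begin{lema}\label{rado}
Let $J$ be a sheaf on a curve $Z$, possibly disconnected, with $\chi(J)=0$ and
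$\chi(J_Y)\geq0$ for every subcurve $Y$. Then $H^0(J\ox L)=0$ for a general line
bundle $L$ of degree $0$ on each component.
\end{lema}

\begin{proof}
Choose an effective divisor $B$ on the smooth locus with $H^1(J^Y(B))=0$ for all
subcurves $Y$. Then $V:=H^0(J(B))$ has dimension $\deg B$ and surjects onto each
$H^0(J_Y(B))$. So the evaluations at the smooth points of $Z$ lying on $Y$ span a
subspace of $V^*$ of dimension
$$
h^0(J_Y(B))\geq\chi(J_Y)+\deg(B|_Y)\geq\deg(B|_Y).
$$
By Rado's theorem, a finite collection of subsets of a vector space has a
linearly independent system of representatives if any $k$ of them span a space of
dimension at least $k$. Apply this to the sets of evaluations on the components
$Z_i$, each repeated $\deg(B|_{Z_i})$ times. We get a divisor $A$ with the
multidegree of $B$ such that $H^0(J(B-A))=0$. Conclude by semicontinuity.
\end{proof}

\begin{teo}\label{flat}
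Let $\tau\geq\alpha-1$ be general. Then $N^d_\tau\to T$ is a flat local complete
intersection morphism. Its fibers are reduced, connected and of pure dimension
$d$, and its relative dualizing sheaf is $\Lambda$.
\end{teo}

\begin{proof}
Let $V$ be an irreducible component of $N^d_\tau(X)$. By \ref{pairs} and
Lemma~\ref{hilb},
$$
\dim V\geq(g-1)+\operatorname{rk}E^0-\operatorname{rk}E^1=d.
$$
We claim that $\dim V=d$ and that $N^d_\tau(X)$ is smooth at a general point
$(I,s)$ of $V$. Let $Y$ be the support of $s$, and $Z:=Y'$. If $Y=X$, the claim
follows from Lemma~\ref{hilb}.

Assume $Y\neq X$. The pair $(I^Y,s)$ is a point of $\Hilb^eY$, where
$e:=\chi(I^Y)-\chi(\Oc_Y)$. By generic flatness, $I^Y$ and $I_Z$ define a
morphism from a dense open subset of $V$ to $\Hilb^eY\times\Jc_Z$. The points of
a fiber are distinguished by their extension classes in $\Ext^1_X(I_Z,I^Y)$.

We bound the dimension of this space, which is a sum of local contributions from
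the points of $Y\cap Z$. At such a point, let $u$ and $v$ be the equations of $Y$
and $Z$ in $R=\mathbb C[[x,y]]$. The $R$-module $I_Z$ is the cokernel of a square
matrix with determinant $v$. The local contribution embeds in
$\Ext^1_R(I_Z,I^Y)$, the cokernel of the transposed matrix acting on a sum of
copies of $I^Y$. As $I^Y$ has rank 1 on $Y$, this cokernel has the length of
$R/(u,v)$. So $\dim\Ext^1_X(I_Z,I^Y)\leq\delta_Y$. Since
$\chi(\Oc_X)=\chi(\Oc_Y)+\chi(\Oc_Z)-\delta_Y$, we get
$$
\dim V\leq e-\chi(\Oc_Z)+\delta_Y=\chi(I^Y)-\chi(\Oc_X)=d-\chi(I_Z).
$$
By \eqref{conda}, it follows that $\dim V=d$ and $\chi(I_Z)=0$.

All the estimates are therefore equalities. So $V$ dominates a component of
$\Hilb^eY\times\Jc_Z$, and the extension class of $I$ is general. By
Lemma~\ref{hilb}, $I^Y$ is invertible on $Y$, and $I_Z$ is a general line bundle
of its multidegree. The local extension groups are then $R/(u,v)$, and their
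units give free modules. Hence $I$ is invertible. Moreover $H^1(I_Z)=0$, by
\eqref{conda} and Lemma~\ref{rado}. Now, the differential at $(I,s)$ of the
equations in \ref{pairs} has cokernel
$$
\operatorname{Coker}\big(s\colon H^1(\Oc_X)\to H^1(I)\big)=H^1(I/s\Oc_X)=H^1(I_Z)=0.
$$
As $\Jc_X$ is smooth at $I$, the claim is proved.

By the claim, those equations form a regular sequence on each fiber. So
$N^d_\tau\to T$ is a flat local complete intersection morphism. Its fibers are
Cohen--Macaulay and generically smooth, hence reduced. In a versal family the
number of their connected components is then constant, and so equal to one.

Finally, adjunction gives
$\omega_{N^d_\tau/T}=\omega_{\Jc^d/T}\ox\mathcal D(\Ic)^{-1}$, where
$\omega_{\Jc^d/T}$ is the determinant of the cotangent complex. On the locus of
line bundles the tangent complex of $\Jc^d/T$ is $R\Gamma(\Oc_\Xc)[1]$, so there
$\omega_{\Jc^d/T}=\mathcal D(\Oc_\Xc)$. For a versal family, this locus has a
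complement of codimension at least 2 in the Cohen--Macaulay stack $\Jc^d$. So the
isomorphism extends uniquely. By pullback and descent it holds for every family.
\end{proof}

\section{Abel maps of degree $d$}

\begin{teo}\label{abel}
If $d\geq g-2$, there is a morphism
$$
A^d\colon N^d\longrightarrow U_{\Xc/T}(d),\qquad(I,s)\mapsto[I],
$$
compatible with base change, whose source is flat over $T$. It is the Abel map
on each smooth fiber. The preimage of the class of a stable sheaf $I$ is the
complete linear system $\mathbb P(H^0(I))$.
\end{teo}

\begin{proof}
If $d\geq g-1$, the sheaves occurring in $N^d$ are semistable by \ref{three}(3),
and a stable sheaf with any nonzero section satisfies that condition. If $d=g-2$,
then $\chi(I)=-1$. In this case semistability and stability both mean that
$\chi(I^Y)\leq-1$ for all proper $Y$, or equivalently that $\chi(I_Z)\geq0$ for
all proper $Z$. This is condition \ref{three}(2). So the universal sheaf defines
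$A^d$, and its fibers are as stated. Flatness is Theorem~\ref{flat}.
\end{proof}

In particular, for $d\geq g-2$ the set $A^d(N^d(X))$ is the limit of the Abel
images along every smoothing of $X$. In lower degree the limit depends on the
smoothing, and changing the compactified Jacobian does not help.

\begin{teo}\label{noabel}
Assume $2\leq d\leq g-3$. Let $X$ be the union of smooth curves $Y$ and $Z$, of
genera $d$ and $\alpha$, meeting at two nodes, and let $\Xc\to T$ be a versal
family containing $X$. Let $J\to T$ be either
\begin{enumerate}
\item the scheme of quasistable sheaves of degree $d$ of \cite{E01}, for any
polarization and any base section, or
\item $U_{\Xc/T}(d)$, provided that $(g,d)\neq(5,2)$.
\end{enumerate}
Then the closure $W\subseteq J$ of the Abel images of the smooth fibers has a
fiber of dimension at least $d+1$ over $X$. Hence the Abel map to $J$ extends to
no flat proper $T$-scheme that is the $d$th symmetric product over the locus of
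smooth curves.
\end{teo}

\begin{proof}
Call an integer $b'$ admissible if the line bundles of degrees $(d-b',b')$ on
$(Y,Z)$ are quasistable in case (1), or stable in case (2). These line bundles
then form an open subscheme of the fiber of $J$. In case (1) there are two
admissible integers. In case (2), admissibility means
$|b'-d\alpha/(d+\alpha)|<1$, and $d\alpha/(d+\alpha)>1$ unless $d=\alpha=2$. So
there is always an admissible $b'\neq1$. We may thus write $b'=b+2n$ with
$b\in\{0,1,2\}$ and $n\neq0$.

Let $x_iy_i=t_i$ be formal equations of $\Xc$ at the two nodes, with $y_i=0$ on
$Y$. For $c\in\mathbb C^*$, choose a smooth curve in $T$ through the point of
$X$, with parameter $t$, on which $t_1=t$ and $t_2=ct$ to first order. The total
space over this curve is regular. Let $L_c$ be the restriction to $X$ of its line
bundle $\Oc(Y)$.

The restrictions of $L_c$ to $Y$ and $Z$ have degrees $-2$ and $2$, and do not
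depend on $c$. The gluing does. Indeed, $\Oc(-Y)$ is generated by $y_i$ at the
$i$th node. Division by $t$ identifies $\Oc(-Y)|_Y$ with $\Oc_Y(Y\cap Z)$, and
takes these generators to $1/x_1$ and $c/x_2$. So, as $c$ varies, $L_c^{\ox n}$
runs through a whole fiber of the $\mathbb C^*$-bundle
$\Pic X\to\Pic Y\times\Pic Z$.

An effective divisor $D$ of degrees $(d-b,b)$ on the smooth locus of $X$ extends
along each of these smoothings. Hence $\Oc_X(D)\ox L_c^{\ox n}\in W$ for all $D$
and $c$. Since $d-b\leq g_Y$ and $b\leq g_Z$, the classes of the divisors $D$
fill a $d$-dimensional subset of $\Pic Y\times\Pic Z$. This proves the first
statement. A model as in the second statement would have fibers of dimension $d$,
and its image would contain $W$.
\end{proof}

\section{Minimal and canonical models}

\emph{In this section $d\leq g-1$, and $\tau$ is general with
$|\tau-\alpha|\leq1$.} This includes the value defining $N^d$. Both \eqref{conda}
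and \eqref{condb} hold.

\begin{prop}\label{theta}
Let $(I,s)$ be a $\tau$-stable pair on a fiber $X$ of $\Xc\to T$, and let
$m\geq2$. After passing to an \'etale neighborhood in $T$, there is a section of
$\Lambda^{\ox m}$ on the whole stack $\Pc^d$ that is nonzero at $(I,s)$.
\end{prop}

\begin{proof}
First we find smooth points $P_1,\dots,P_\alpha$ with $s(P_i)\neq0$ such that
$J:=I(P_1+\cdots+P_\alpha)$ satisfies $\chi(J^Y)\leq0$ for all $Y$. Suppose that
$k<\alpha$ points have been found, so that $F:=I(P_1+\cdots+P_k)$ satisfies these
inequalities; for $k=0$ this is \eqref{condb}. By \eqref{super}, there is a
largest subcurve $Y_0$, possibly empty, with $\chi(F^{Y_0})=0$. If $s$ vanished
on $Y_0'$, then \eqref{conda} would give
$$
0\leq\chi(F_{Y_0'})=\chi(F)=k-\alpha,
$$
which is false. So we can choose a smooth point $P_{k+1}\notin Y_0$ where $s$ is
nonzero. Every $Y$ containing it has $\chi(F^Y)\leq-1$, and the inequalities
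persist.

Now $\chi(J)=0$, and Lemma~\ref{rado} applies to $J$. The line bundles it provides
form a dense open subset of a connected group, so some $m$ of them have trivial
product. Write them as $\Oc_X(D_1),\dots,\Oc_X(D_m)$, with the $D_j$ supported on
the smooth locus and $\sum D_j=0$. Extend all the points involved to sections
over an \'etale neighborhood.

The sheaf $\Ic_j:=\Ic(\sum P_i+D_j)$ has Euler characteristic zero. So
$\mathcal D(\Ic_j)^{-1}$ has a canonical section $\theta_j$ on $\Pc^d$, nonzero
exactly where $H^0(\Ic_j)=0$. Twisting a sheaf by a section $Q$ in the smooth
locus multiplies its determinant of cohomology by its restriction to $Q$, up to a
line bundle from $T$. After shrinking $T$, we therefore have
$$
\bigotimes_j\mathcal D(\Ic_j)^{-1}\cong
\Lambda^{\ox m}\ox\bigotimes_i(\Ic|_{P_i})^{\ox-m}.
$$
The required section is $\theta_1\cdots\theta_m\prod_is(P_i)^m$.
\end{proof}

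\begin{stp}\label{compare}(\emph{Comparing models})
Suppose that $T$ is smooth and irreducible and that the general fiber of
$\Xc\to T$ is smooth. Let $N:=N^d_\tau$, and let $N'$ be $H^d$ or another scheme
$N^d_{\tau'}$ as in Theorem~\ref{flat}. Both are Gorenstein. They are smooth over
a dense open subset of $T$ and have reduced fibers, so they are normal. They
coincide over the smooth curves. For any common resolution $q\colon V\to N$ and
$p\colon V\to N'$, we claim that
\begin{equation}\label{ineq}
p^*K_{N'}\geq q^*K_N.
\end{equation}
Indeed, both relative dualizing sheaves are restrictions of $\Lambda$, compatibly
over the smooth curves. By Proposition~\ref{theta}, \'etale locally on $T$ the
sheaf $\omega_N^{\ox2}$ is generated by forms that are regular on $N'$ as well.
\end{stp}

\begin{teo}\label{canon}
Let $\omega$ be the relative dualizing sheaf of $\pi\colon N^d_\tau\to T$.
\begin{enumerate}
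\item For $m\geq2$, the sheaf $\omega^{\ox m}$ is relatively globally generated
and has no higher direct images. The sheaf $\pi_*\omega^{\ox m}$ is locally free
and commutes with base change.
\item The scheme $S^d:=\Proj\bigoplus_{m\geq0}\pi_*\omega^{\ox2m}$ is independent
of $\tau$, commutes with base change, and is flat over $T$. Its fibers are
reduced, connected and Gorenstein. The sheaf $\omega_{S^d/T}$ is relatively
ample, and pulls back to $\omega$ under the natural map
$\rho\colon N^d_\tau\to S^d$.
\item If $X$ is smooth, then $S^d(X)=X^{(d)}$ for $d\leq g-2$, and $S^{g-1}(X)$
is the theta divisor.
\end{enumerate}
\end{teo}

\begin{proof}
For smooth $X$, the canonical class of $X^{(d)}$ is numerically
$\theta+\alpha x$. Here $\theta$ is the pullback of the theta class, which is nef
and big, and $x$ is the ample class of the divisors through a point
\cite[Ch.~VII]{ACGH}. As the theta divisor is normal, this gives (3).

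Global generation follows from Proposition~\ref{theta}. For the rest we may
assume that the family is versal. Then $H^d$ is smooth, so \eqref{ineq} gives
$K_V\geq p^*K_{H^d}\geq q^*K_N$. Thus $N=N^d_\tau$ has canonical singularities.
Since $\omega$ is $\pi$-nef and $\pi$-big, the Kawamata--Viehweg theorem gives
$R^i\pi_*\omega^{\ox m}=0$ for $i>0$ and $m\geq2$. As $\pi$ is flat, cohomology
and base change yield (1). Also $\pi_*\Oc=\Oc_T$ universally, because the fibers
are reduced and connected. Hence $S^d$ is flat, commutes with base change, and
has reduced connected fibers.

For two values of $\tau$, inequality \eqref{ineq} holds in both directions. So the
pluricanonical algebras agree.

The map $\rho$ is birational, and $S^d$ is normal. Both $\omega^{\ox2}$ and
$\omega^{\ox3}$ are relatively generated, so both descend to $S^d$. Hence
$\omega=\rho^*A$ for a relatively ample line bundle $A$, and $A=\omega_{S^d/T}$
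because the two agree in codimension 1. So $\rho$ is crepant, and $S^d$ has
canonical singularities. It is therefore Cohen--Macaulay, hence Gorenstein, and
so are its fibers.
\end{proof}

Recall that a \emph{stable variety} is a connected projective semi-log-canonical
variety with ample canonical class.

\begin{teo}\label{slc}
If $X$ is a stable curve, then $S^d(X)$ is a stable variety. More precisely, let
$\Xc\to\Delta$ be a smoothing of $X$ over a smooth curve, with regular total
space. Then the pair $(S^d,S^d(X))$ is log canonical.
\end{teo}

\begin{proof}
Let $t$ be a local parameter of $\Delta$. By \cite{Ra}, the relative Hilbert
scheme of the family $xy=t$ is formally locally smooth over $\Delta$ or over
$\{uv=t\}$. So $H^d$ is formally locally smooth over a toric variety
$$
\{u_1v_1=\cdots=u_rv_r=t\},
$$
whose toric boundary is the divisor of $t$. Hence $(H^d,\operatorname{div}t)$ is
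log canonical. By \eqref{ineq}, so is $(N^d_\tau,\operatorname{div}t)$.

The total space $S^d$ is normal, since it is Gorenstein, its general fiber is
normal and its special fiber is reduced. As $\rho$ is crepant,
$(S^d,\operatorname{div}t)$ is log canonical. Its boundary $S^d(X)$ is
Cohen--Macaulay, and hence semi-log-canonical by adjunction \cite[Ch.~4]{K1}.
\end{proof}

\section{Maps to the moduli space of stable varieties}

\emph{From now on $2\leq d\leq g-2$, and all curves are nodal.}

Stable varieties of given dimension and volume form a separated Deligne--Mumford
stack with a projective coarse moduli space \cite{K2}. By Theorems~\ref{canon}
and \ref{slc}, the rule $X\mapsto S^d(X)$ defines a morphism $\sigma_d$ from
$\Mb_g$ to that space. Its image is the closure of the locus of symmetric
products. So the stable limits of symmetric products are exactly the varieties
$S^d(X)$.

To see how much of $X$ is retained by $S^d(X)$, we locate partial normalizations
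of $X$ inside its singular locus. By a \emph{center} of a stable variety $S$ we
mean an irreducible component, or the image of a log canonical center of the
normalization of $S$, taken with the conductor as boundary. There are finitely
many centers, and isomorphisms preserve them.

\begin{lema}\label{center}
In the setting of Theorem~\ref{slc}, every log canonical center $C\subseteq S^d(X)$
of the pair $(S^d,S^d(X))$ is a center of $S^d(X)$.
\end{lema}

\begin{proof}
Suppose not. Then a general point of $C$ has an affine neighborhood in $S^d$ that
meets no center contained in $C$. On it, choose a function $f$ vanishing on $C$
but on no center. For small $\varepsilon>0$, the normalization of $S^d(X)$ stays
log canonical when $\varepsilon\operatorname{div}f$ is added to the conductor. By
inversion of adjunction \cite{Ka}, the pair
$(S^d,S^d(X)+\varepsilon\operatorname{div}f)$ is log canonical near that point.
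This is impossible, because $f$ vanishes on $C$.
\end{proof}

\begin{lema}\label{normalize}
Let $\Xc\to B$ be a family of stable curves over a smooth connected complete
curve. Suppose it is obtained by gluing $d-1$ pairs of sections of a family
$\Xc'\to B$ of connected nodal curves, necessarily of genus $h:=g-d+1$. If
$\sigma_d$ is constant on $B$, then the stable models of the fibers of $\Xc'$ are
all isomorphic.
\end{lema}

\begin{proof}
Let $\nu\colon\Xc'\to\Xc$ be the gluing map. Call a connected subcurve $W$ of a
fiber $X'$ a \emph{rational tail} if $g_W=0$ and $\delta_W=1$. Let
$c\colon\Xc'\to\Cc$ contract the maximal rational tails to smooth points.
(\'Etale locally on $B$, one marks the other components and stabilizes.) The sheaf
$\omega_{\Cc/B}$ is pulled back from the stable model. Since the class $\kappa$
is ample on $\Mb_h$ \cite{CH}, it is enough to show that $\omega_{\Cc/B}^2=0$.

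For a point $Q$ of $\Cc$, let $\mathfrak m_Q$ be its ideal in its fiber. Put
$F:=c^*\mathfrak m_Q^*$ and $I:=\nu_*F$, and let $s$ be the section induced by
$1$. These pairs have degree $d$. They form a flat family over $\Cc$, induced by
the dual of the ideal of the diagonal, because $c$ is an isomorphism over a
neighborhood of the nodes of $\Cc$.

We check condition \ref{three}(1). For a connected proper subcurve $W\subset X'$,
$$
\chi(F^W)\leq\chi(\Oc_{X'}^W)+1=2-g_W-\delta_W.
$$
The right-hand side is at most 0 unless $W$ is a rational tail. In that case $F$
is invertible along $W$ and trivial on it, so $\chi(F^W)=0$. Also
$\chi(F)=-\alpha$. Adding over connected components, we get $\chi(I^Y)\leq0$ for
every subcurve $Y$. Next, $s$ can vanish only on subcurves of the rational tail
$c^{-1}(Q)$. On these $F$ is trivial, so its Euler characteristic is positive.
We thus have a $B$-morphism
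$$
j\colon\Cc\longrightarrow N^d_{\alpha+1/2}.
$$

The dual of the ideal of the diagonal is an extension of $\omega_{\Cc/B}^{-1}$,
placed on the diagonal, by the structure sheaf. Moreover $Rc_*\Oc=\Oc$, and
$\nu_*\Oc/\Oc$ is a sum of trivial bundles on sections. Hence
$j^*\Lambda=\omega_{\Cc/B}$. By Theorems~\ref{flat} and \ref{canon},
\begin{equation}\label{pull}
(\rho j)^*\omega_{S^d/B}=\omega_{\Cc/B}.
\end{equation}

Now fix a fiber $X$, with glued nodes $p_1,\dots,p_{d-1}$, and a component $R$ of
the corresponding fiber of $\Cc$. For general $Q\in R$, the pair $j(Q)$ is the
reduced subscheme $\{p_1,\dots,p_{d-1},Q\}$ of $X$. Take a smoothing of $X$ as in
Theorem~\ref{slc}. Near $j(Q)$, its space of pairs is its Hilbert scheme, which
is formally
$$
\{u_1v_1=\cdots=u_{d-1}v_{d-1}=t\}\times\mathbb A^1.
$$
Here $j(R)$ is the product of the torus-fixed point with $\mathbb A^1$. So $j(R)$
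is a log canonical center for the boundary $\operatorname{div}t$. As $\rho$ is
crepant, so is $\rho j(R)$. By Lemma~\ref{center}, it is a center of $S^d(X)$.

Since $\sigma_d$ is constant, after a finite base change we have
$S^d\cong S\times B$ for a stable variety $S$. The induced map $\Cc\to S$ sends
every fiber into the union of the centers of $S$ of dimension at most 1. There
are finitely many of these, so the image of the surface $\Cc$ has dimension at
most 1. By \eqref{pull}, $\omega_{\Cc/B}$ is pulled back from this image. Hence
$\omega_{\Cc/B}^2=0$.
\end{proof}

\begin{lema}\label{line}
Let $L$ be a separating line of a stable curve $X$. The isomorphism classes of
$N^{g-2}(X)$ and $S^{g-2}(X)$ do not depend on the positions of the nodes on $L$.
\end{lema}

\begin{proof}
Let $Z_1,\dots,Z_n$ be the connected components of $L'$, attached at
$p_1,\dots,p_n$. By the proof of Theorem~\ref{abel}, $N^{g-2}(X)$ parameterizes
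all pairs whose sheaf $I$ is stable. Such a sheaf is simple, hence invertible at
the $p_i$. From $\chi(I_{Z_i})\geq0$ and $\chi(I^{Z_i})\leq-1$ we get
$\chi(I_{Z_i})=0$. As $\chi(I)=-1$, it follows that $I|_L\cong\Oc_L(n-2)$. Which
collections of sheaves $I_{Z_i}$ occur is decided by Euler characteristics, and so
does not depend on the positions of the $p_i$.

Evaluation at the $p_i$ embeds $H^0(\Oc_L(n-2))$ as a hyperplane of
$\mathbb C^n$. This hyperplane contains no coordinate vector, since a nonzero
section has at most $n-2$ zeros. So the fibers of $\Oc_L(n-2)$ at the $p_i$ can be
trivialized in such a way that the hyperplane is $z_1+\cdots+z_n=0$.

A family of pairs over a scheme therefore amounts to a line bundle $M$ on that
scheme, families of sheaves $I_i$ on the $Z_i$ as above, isomorphisms
$I_i|_{p_i}\cong M$, and sections $s_i$ of the $I_i$, on no fiber all zero, with
$\sum s_i(p_i)=0$. This description does not involve the positions of the $p_i$
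on $L$. Finally, $N^{g-2}(X)$ determines $S^{g-2}(X)$.
\end{proof}

\begin{stp}\label{moving}(\emph{Moving components})
Let $B$ be an irreducible complete curve in $\Mb_g$, and $\Gamma$ the dual graph
of its general member. After a finite base change, the family is glued from
families of stable pointed curves indexed by the vertices $v$ of $\Gamma$. We say
that the component $v$ \emph{moves} if the map $B\to\Mb_{g_v,n_v}$ is not
constant. Let $B_v$ be a curve obtained by keeping the family at $v$ and replacing
the others by arbitrary constant families. We use two results of Gibney, Keel and
Morrison \cite[Lemma 1.1, Thms.~0.6 and 2.2]{GKM}.
\begin{enumerate}
\item $B$ is numerically equivalent to the sum of the $B_v$, over the moving
components $v$.
\item If $v$ moves and $g_v>0$, then $B_v$ is numerically equivalent to a nonzero
effective combination of curves of two kinds: a moving elliptic tail attached to
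a fixed curve; and a moving four-pointed line attached to fixed curves, so that
at least one of its nodes is nonseparating.
\end{enumerate}
\end{stp}

\begin{teo}\label{torelli}
The morphism $\sigma_d$ is birational onto an irreducible component of the moduli
space of stable varieties. Furthermore:
\begin{enumerate}
\item If $2\leq d\leq g-3$, then $\sigma_d$ is finite. Thus $\Mb_g$ is the
normalization of this component.
\item If $d=g-2\geq2$, then $\sigma_d$ contracts a complete irreducible curve if
and only if every moving component of its general member is a separating line.
\end{enumerate}
\end{teo}

\begin{proof}
The map $\sigma_d$ is injective on $M_g$ by Martens's extension of Torelli's
theorem \cite{Ma}. Every small deformation of the symmetric product of a
nonhyperelliptic curve is again a symmetric product \cite{Fa}. These two facts
give the first assertion.

The pullback under $\sigma_d$ of an ample class is nef. So, by \ref{moving}(1), a
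curve $B$ is contracted if and only if every $B_v$ is. If $d=g-2$ and $v$ is a
separating line, then $B_v$ is contracted by Lemma~\ref{line}. Put $h:=g-d+1$, so
that $h\geq4$ in case (1) and $h=3$ in case (2). By \ref{moving}(2), it remains to
show that a curve with a single moving component $v$ is not contracted in the
following situations:
\begin{itemize}
\item[(a)] $v$ is an elliptic tail;
\item[(b)] $g_v=0$ and $h\geq4$;
\item[(c)] $g_v=0$, $h=3$, and $v$ lies on a cycle of the dual graph $\Gamma$.
\end{itemize}
The numerical class does not depend on the constant families, so we may
specialize them until all components other than $v$ are rational. In each
situation we find a connected spanning subgraph $\Gamma'\subseteq\Gamma$, of genus
$h$, such that the curves glued along $\Gamma'$ have nonconstant stable models.
Lemma~\ref{normalize} then finishes the proof.

In (a), take any connected spanning subgraph with first Betti number $h-1$. The
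stable models contain the moving elliptic tail.

In (b) and (c), choose four half-edges $e_1,\dots,e_4$ at $v$ whose points have
nonconstant cross-ratio. The first three can be prescribed, because their
cross-ratios with the remaining points are coordinates on $M_{0,n_v}$. In (c),
prescribe $e_1$ and $e_2$ to lie on a cycle. Start from the subgraph $\{v\}$ in
(b), and from that cycle in (c). For each $e_i$ not yet in the subgraph, walk from
$v$ along $e_i$ without backtracking, until reaching a vertex of the subgraph or
a vertex already visited, and add this walk. The walk exists because $\Gamma$ has
no vertex of valence 1, and it raises the first Betti number by one.

The result is a connected subgraph that contains the four half-edges and has no
vertex of valence 1. Its first Betti number is at most 4 in (b) and at most 3 in
(c). Enlarge it to a connected spanning subgraph $\Gamma'$ with first Betti number
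$h$. In the stable model of the general curve glued along $\Gamma'$, the component
$v$ survives, and the four chosen points lie over nodes. Their cross-ratio varies,
so these stable models are not all isomorphic.
\end{proof}

\end{document}
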